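\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
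\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Minimax testing in the Procrustes model]{Rate optimal two-sample testing in the Procrustes model and application to equality of second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62H15 (primary), 62C20, 62R30 (secondary)}
\keywords{Procrustes distance, shape analysis, minimax testing, group action, unbiased estimation, sample cloning.}

\begin{document}

\begin{abstract}
We consider testing whether two $n\times k$ matrices agree up to an orthogonal transformation, given $N$ copies of each that are rotated in an unknown way and observed in Gaussian noise of level $\sigma$. We prove that the minimax separation in squared Procrustes distance is of order $\sigma^2(n\wedge k)\sqrt{(n\vee k)/N}$. This holds up to constants for all $n,k,N$ and $\sigma$, without any assumption on the matrices. The optimal test has guaranteed level in finite samples. It rests on an unbiased estimator of a regularized square root of the Gram matrix, whose covariance is bounded uniformly in the signal. The rate is also determined for arbitrary products of orthogonal or unitary groups, which covers the comparison of power spectra and of second moments in multi-reference alignment.
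\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem statement}
We observe two samples of $n\times k$ matrices
\begin{equation}\label{eqModel}
X_i=AO_i+\sigma\xi_i,\qquad Y_i=BO_i'+\sigma\xi_i',\qquad i=1,\dots,N.
\end{equation}
The templates $A,B\in\R^{n\times k}$ and the orthogonal matrices $O_i,O_i'\in O(k)$ are unknown. The noise matrices have independent standard Gaussian entries, and $\sigma>0$ is known. The rows of a template may be $n$ landmarks in $\R^k$, or the responses of $k$ neurons to $n$ stimuli. A template is identifiable only up to rotation, so templates are compared in the \emph{Procrustes distance}
\[
d(A,B)=\min_{O\in O(k)}\|A-BO\|_F .
\]
We address two questions:
\begin{enumerate}
\item How large must $\rho$ be for $d(A,B)=0$ to be distinguishable from $d(A,B)\ge\rho$?
\item Which test achieves this when nothing is known about the size, rank or conditioning of the templates?
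\end{enumerate}
We answer both in a more general model with $L$ \emph{blocks}. There $A=(A_\ell)_{\ell\le L}$ and $B=(B_\ell)_{\ell\le L}$ with $A_\ell,B_\ell\in\R^{n_\ell\times k_\ell}$. Each block is observed as in \eqref{eqModel}, with its own rotations and independent noise, and $d(A,B)^2=\sum_\ell d(A_\ell,B_\ell)^2$.

\subsection{Related work}
Model \eqref{eqModel} is the isotropic perturbation model of statistical shape analysis, with location removed and size retained. The standard two-sample procedure for such models is due to Goodall \cite{Goo91}; see also \cite{DM16}. It compares Procrustes means and is calibrated by small-noise expansions in the spirit of \cite{Sib79}. For non-negligible noise Procrustes means can be inconsistent \cite{Lel93,KM97}.

The closest work on \eqref{eqModel} at arbitrary noise levels is that of Pumir, Singer and Boumal \cite{PSB21}. They estimate a template through its Gram matrix and obtain the optimal dependence on $\sigma$ and $N$. They assume that $n\ge k$ and that the smallest singular value is bounded away from zero, and their bounds also grow with the largest singular value. A test derived from their estimator therefore has no guarantee that is uniform in the templates. In the comparison of neural representations \cite{WKKL21}, both dimensions are large and the Gram matrices are ill-conditioned. Pospisil et al.\ \cite{PLHW24} stress the lack of inferential theory in that setting. For randomly sampled, bounded landmarks they bound the error of the plug-in distance from above and below, and they propose a polynomial estimator with smaller bias. They give no lower bound valid for all procedures.

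Tests of equality up to a group action have been studied for shifted curves \cite{Col12}, for latent positions of random graphs \cite{TAS17}, and with invariant kernels \cite{GMP26}. Symmetry detection in high noise is treated in \cite{SX26}. To our knowledge, the minimax separation in \eqref{eqModel} has not been determined before.

Several of our tools are known. Sample cloning comes from the theory of aggregation \cite{Tsy14}. Kroll \cite{Kro19} used it to make the random weights in an estimator of a quadratic functional independent of the terms they multiply, and we use it for the same purpose. Removing bias by adding imaginary noise is due to Stefanski \cite{Ste89}. Our statistic is a U-statistic of the type in \cite{CQ10}, calibrated by sign symmetry \cite{Efr69}. The lower bounds use the $\chi^2$-method \cite{IS03}. They contrast equal with independent templates, much as in correlation detection \cite{EH23}.

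\subsection{Organisation and main contributions of the paper}
Put
\begin{equation}\label{eqRate}
r_\ell=(n_\ell\wedge k_\ell)\sqrt{n_\ell\vee k_\ell},\qquad
R=\Big(\sum_{\ell=1}^L r_\ell^{4/3}\Big)^{3/4},\qquad
\rho_*^2=\frac{\sigma^2R}{\sqrt N}.
\end{equation}
No statement below requires a relation between the dimensions, $N$ and $\sigma$.
\begin{itemize}
\item We construct an unbiased, rotation invariant estimator of a regularized version of $(AA\tp)^{1/2}$ (Section~\ref{secMeth}). The Hilbert--Schmidt norm of its covariance is bounded uniformly in $A$ (Theorem~\ref{thmFeature}). This bound is the main technical step.
\item We prove that $\rho_*^2$ is the minimax rate of testing (Theorems~\ref{thmUpper} and~\ref{thmLower}). For one $n\times n$ matrix per group it equals $\sigma^2n^{3/2}$. This lies strictly between the rate $\sigma^2n$ for known rotations and the order $\sigma^2n^2$ of the squared noise.
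\item If all singular values of the templates are large, the same test attains a faster rate, of order $1/N$ in the sample size. That rate is optimal as well. In contrast, thresholding the Procrustes distance between the observations loses a factor $\sqrt k$ (Proposition~\ref{propPlugin}).
\item Section~\ref{secAppl} extends the result to unitary groups and applies it to shapes, power spectra and second moments.
\end{itemize}

\section{Methodology}\label{secMeth}

\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $s_j(A)$ for the $j$th largest singular value. Real matrices carry the inner product $\langle A,B\rangle=\tr A\tp B$. Covariances of random matrices are operators on this Euclidean space, and $\|\cdot\|_\HS$ is their Hilbert--Schmidt norm. The transpose of a complex matrix is taken \emph{without} conjugation. The letters $C,c$ denote positive absolute constants that may change from line to line.

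For a single block we put $m=n\wedge k$, $h=\sqrt{nm}$ and $r=\sqrt{mnk}$, in agreement with \eqref{eqRate}. We shall use that $nk\le m(n+k)\le2nk$. With $G=AA\tp$ and $G'=BB\tp$ we have the well-known relations (see, e.g., \cite{HLW23})
\begin{equation}\label{eqBures}
d(A,B)^2=\tr G+\tr G'-2\|A\tp B\|_*,\qquad \|A\tp B\|_*=\|G^{1/2}G'^{1/2}\|_*.
\end{equation}
Since the nuclear norm dominates the trace, $d(A,B)\le\|G^{1/2}-G'^{1/2}\|_F$.

\subsection{Minimax theory of testing}
For $\rho>0$ let
\[
\Rc(\rho)=\inf_\Delta\Big\{\sup_{d(A,B)=0}\Pb(\Delta=1)+\sup_{d(A,B)\ge\rho}\Pb(\Delta=0)\Big\}.
\]
The infimum runs over all, possibly randomized, tests. The suprema run over the templates and the rotations.

\begin{definition}
We call $\rho^2$ the \emph{minimax rate of testing} if for every $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$, depending on $\delta$ only, with $\Rc(C_\delta\rho)\le\delta$ and $\Rc(c_\delta\rho)\ge1-\delta$.
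\end{definition}

\subsection{An unbiased invariant estimator}\label{subsFeature}
The Gram matrix is easy to estimate without bias, but the variance grows with $\|A\|$. A strong component common to $A$ and $B$ can then mask a difference in their weak components. We therefore damp large eigenvalues. Put
\begin{equation}\label{eqW}
\lambda=640\sqrt{k(n+k)},\qquad w_\lambda(t)=\frac1{\sqrt\lambda}\int_0^1e^{-u^2t/\lambda}\,\dd u,\qquad \psi_\lambda(t)=t\,w_\lambda(t).
\end{equation}
Both functions are entire, and $\psi_\lambda(t)$ is of order $t/\sqrt{t+\lambda}$ for $t\ge0$. The constant $640$ has not been optimized.

Let $Z_0,Z_1,Z_2$ be independent copies of $A+\xi$, and let $\Gamma$ be a further independent $n\times k$ standard Gaussian matrix. We define
\begin{equation}\label{eqPhi}
\Phi=Z_1WZ_2\tp,\qquad W=\re w_\lambda\big((Z_0+\ii\Gamma)\tp(Z_0+\ii\Gamma)\big).
\end{equation}
The weight $W$ is a real symmetric $k\times k$ matrix that is independent of the two outer factors.

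\subsection{The test statistic}
Fix $\delta\in(0,1)$ and put $q=\lceil16/(\delta N)\rceil$ and $J=qN$. We first clone the data. Given an observation $X=AO+\sigma\xi$, draw independent standard Gaussian matrices $\eta_1,\dots,\eta_{3q}$ with average $\bar\eta$. A covariance computation shows that the matrices
\[
X/(\sigma\sqrt{3q})+\eta_a-\bar\eta,\qquad a=1,\dots,3q,
\]
are independent, with mean $AO/(\sigma\sqrt{3q})$ and standard Gaussian noise. From them we form $q$ independent statistics \eqref{eqPhi}. Doing so for each observation and each block gives $\Phi^X_{j\ell}$ and $\Phi^Y_{j\ell}$ for $j\le J$ and $\ell\le L$. With $\omega_\ell=r_\ell^{2/3}/h_\ell$, set
\[
D_j=\big(\sqrt{\omega_\ell}\,(\Phi^X_{j\ell}-\Phi^Y_{j\ell})\big)_{\ell\le L},\qquad
T=\sum_{j<j'}\langle D_j,D_{j'}\rangle,\qquad V=\sum_{j<j'}\langle D_j,D_{j'}\rangle^2 .
\]
Our test is
\begin{equation}\label{eqTest}
\widehat\Delta=\mathbf 1\big\{T>\sqrt{2V/\delta}\big\}.
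\end{equation}
It contains no unspecified constant and requires no alignment of the observations.

\section{Minimax upper bound}\label{secUpper}

We begin with the properties of $\Phi$. The proof is in Appendix~\ref{appFeature}.

\begin{theorem}\label{thmFeature}
For all $n,k\ge1$ and all $A,B\in\R^{n\times k}$ the following hold.
\begin{enumerate}
\item[(a)] The law of $\Phi$ is unchanged if $A$ is replaced by $AO$ with $O\in O(k)$, and $\Eb\Phi=\psi_\lambda(AA\tp)$.
\item[(b)] $\|\cov\Phi\|_\HS\le Ch$.
\item[(c)] With $d=d(A,B)$,
\[
\|\psi_\lambda(AA\tp)-\psi_\lambda(BB\tp)\|_F^2\ge\frac{d^4}{5(d^2+8m\lambda)} .
\]
If $s_m(A)^2\wedge s_m(B)^2\ge\lambda$, the left-hand side is at least $d^2/25$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmUpper}
The test \eqref{eqTest} has type I error at most $\delta/2$. Its type II error is at most $\delta/2$ in each of the following cases:
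\begin{enumerate}
\item[(a)] $d(A,B)^2\ge C\delta^{-1}\rho_*^2$;
\item[(b)] $L=1$, $s_m(A)^2\wedge s_m(B)^2\ge3q\sigma^2\lambda$ and $d(A,B)^2\ge C\delta^{-1}\sigma^2\sqrt{nm}/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thmFeature}(a) the $D_j$ are i.i.d., whatever the rotations are. Under the null hypothesis they are symmetric, so their joint law is unchanged when they are multiplied by independent random signs. Averaging over the signs leaves $V$ fixed and turns $T^2$ into $V$. Chebyshev's inequality for the signs gives $\Pb(\widehat\Delta=1)\le\delta/2$.

Under the alternative let $\mu$ and $\Sigma$ be the mean and covariance of $D_1$. Put $s=\|\mu\|^2$, $H=\|\Sigma\|_\HS$, $y=H/(Js)$ and $p=\binom J2\ge J^2/4$. Then $\Eb T=ps$, and $\langle\mu,\Sigma\mu\rangle\le sH$ gives
\[
\var T=pH^2+J(J-1)^2\langle\mu,\Sigma\mu\rangle\le4(y^2+y)(ps)^2 .
\]
Moreover $\Eb V=p\|\mu\otimes\mu+\Sigma\|_\HS^2\le p(s+H)^2$. Hence
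\[
\Pb(\widehat\Delta=0)\le\Pb(T\le ps/2)+\Pb(V\ge\delta p^2s^2/8)\le16(y^2+y)+32\delta^{-1}(J^{-1}+y)^2 .
\]
As $J\ge16/\delta$, this is at most $\delta/2$ whenever $y\le\delta/64$. It remains to bound $y$.

The blocks are independent, so Theorem~\ref{thmFeature}(b) yields $H^2\le C\sum_\ell\omega_\ell^2h_\ell^2=CR^{4/3}$. Let $a_\ell=d(A_\ell,B_\ell)^2/(3q\sigma^2)$ and $a=\sum_\ell a_\ell$. We have $h_\ell\le r_\ell\le R$ and $m_\ell\lambda_\ell h_\ell\le Cr_\ell^2$. Therefore $\omega_\ell^{-1}\le R^{1/3}$ and $m_\ell\lambda_\ell/\omega_\ell\le Cr_\ell^{4/3}$. By Theorem~\ref{thmFeature}(c) and the Cauchy--Schwarz inequality,
\[
s\ge\sum_\ell\frac{\omega_\ell a_\ell^2}{5(a_\ell+8m_\ell\lambda_\ell)}
\ge\frac{a^2}{5\sum_\ell(a_\ell+8m_\ell\lambda_\ell)/\omega_\ell}\ge\frac{c\,a^2}{R^{1/3}a+R^{4/3}} .
\]
Thus $y\le CJ^{-1}(R/a+R^2/a^2)$. If $d(A,B)^2\ge C_1\delta^{-1}\rho_*^2$, then $R/a\le3q\delta\sqrt N/C_1$. Using $q\le17/\delta$ we obtain $y\le C\delta(C_1^{-1}+C_1^{-2})$, which proves (a) for a large absolute constant $C_1$.

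In case (b) we have $s\ge\omega_1a/25$ and $H\le C\omega_1h$. So $y\le C\sigma^2h/(Nd(A,B)^2)$, and the claim follows.
\end{proof}

\section{Minimax lower bounds}\label{secLower}

The results of this section are proved in Appendix~\ref{appLower}.

\subsection{Lower bounds for all tests}

\begin{theorem}\label{thmLower}
For every $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$, depending on $\delta$ only, such that the following hold.
\begin{enumerate}
\item[(a)] If $0<\rho\le c_\delta\rho_*$, then $\Rc(\rho)\ge1-\delta$. This remains true if both templates are restricted to the ball $\sum_\ell\|A_\ell\|_F^2\le C_\delta\rho^2$.
\item[(b)] Let $L=1$ and $t>0$. If $0<\rho^2\le c_\delta\sigma^2\sqrt{nm}/N$, then $\Rc(\rho)\ge1-\delta$ even if the templates are restricted to $s_m(A)\wedge s_m(B)\ge t$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thmUpper} and~\ref{thmLower} combine to our main result.

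\begin{corollary}\label{corMain}
The minimax rate of testing is $\rho_*^2$. In particular, in model \eqref{eqModel} it is
\[
\sigma^2(n\wedge k)\sqrt{\frac{n\vee k}N}.
\]
\end{corollary}

\begin{remark}
The corollary also holds when the rotations are independent and Haar distributed, as in \cite{PSB21}. Indeed, multiplying each observation by an independent Haar matrix turns our model into that one, so the lower bound carries over. The upper bound holds conditionally on the rotations.
\end{remark}

\subsection{A lower bound for the plug-in test}
The most direct test rejects when the observations are far apart after alignment. The next result shows that it misses the optimal rate $\sigma^2k\sqrt n$ by a factor of order at least $\sqrt k$.

\begin{proposition}\label{propPlugin}
Let $L=N=1$, $n\ge k$ and $\rho^2=\sigma^2k^{3/2}\sqrt n/20$. For every $t\ge0$, the maximal type I and type II errors of the test $\mathbf 1\{d(X_1,Y_1)>t\}$ at separation $\rho$ sum to at least $1-C/k^2$.
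\end{proposition}

\section{Application to shapes, power spectra and second moments}\label{secAppl}

\subsection{Unitary groups}
Suppose that templates and noise are complex, the noise having independent standard Gaussian real and imaginary parts. Replace $O(k_\ell)$ by $U(k_\ell)$, both in the model and in the distance.

\begin{corollary}\label{corComplex}
In the complex model the minimax rate of testing is again $\rho_*^2$.
\end{corollary}

\begin{proof}
Formula \eqref{eqBures} holds with adjoints in place of transposes. In particular the two distances agree on real templates. Restricting to real templates and rotations thus gives the lower bound.

For the upper bound, clone an observation $X$ into two independent copies $X',X''$ with noise level $\sqrt2\sigma$. If $X$ has mean $AU$, then
\[
\begin{pmatrix}\re X'&-\im X''\\ \im X'&\re X''\end{pmatrix}
\quad\text{has mean }\widehat A\,\widehat U,\qquad\text{where }
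\widehat A=\begin{pmatrix}\re A&-\im A\\ \im A&\re A\end{pmatrix}.
\]
Its noise entries are independent, and $\widehat U\in O(2k)$. The map $A\mapsto\widehat A$ respects products and adjoints and repeats each singular value twice. So $d(\widehat A,\widehat B)^2=2d(A,B)^2$ by \eqref{eqBures}. Now apply Theorem~\ref{thmUpper} with block sizes $2n_\ell\times2k_\ell$.
\end{proof}

\subsection{Finite-dimensional examples}
In landmark data each observation is also translated. Projecting the columns onto the orthogonal complement of the constant vector removes the translation and replaces $n$ by $n-1$. Corollary~\ref{corMain} then gives the rate for comparing size-and-shapes modulo reflections in any dimension. Corollary~\ref{corComplex} with $k=1$ covers planar configurations without reflections.

Next let a compact group act unitarily on a finite-dimensional complex space. Suppose its $\ell$th irreducible type has dimension $k_\ell$ and multiplicity $n_\ell$. A signal is then a family of matrices $(A_\ell)$ on which the group acts by unitary right multiplication. Two signals have the same second moment under Haar measure exactly when $d(A,B)=0$; see \cite{BE24}. So our test compares second moments in every such multi-reference alignment model, with separation $\rho_*^2$. The matching lower bound needs the full product group as nuisance. For a smaller group, higher moments may carry further information.

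Table~\ref{tab} lists some cases. The exponent $3/4$ in its third row has a counterpart in closeness testing of discrete distributions in Hellinger distance \cite{DK16}.

\begin{table}[ht]
\caption{Minimax rates of testing in units of $\sigma^2$. The last column is the classical rate \cite{IS03} for testing $A=B$ when the rotations are known.}\label{tab}
\renewcommand{\arraystretch}{1.5}\footnotesize
\begin{tabular}{l|ccc}
&Blocks&Unknown rotations&Known rotations\\\hline
Many landmarks ($n\ge k$)&$n\times k$&$k\sqrt{n/N}$&$\sqrt{nk}/N$\\
Many coordinates ($n\le k$)&$n\times k$&$n\sqrt{k/N}$&$\sqrt{nk}/N$\\
$L$ signs or phases&$1\times1$ or $1\times2$&$L^{3/4}/\sqrt N$&$\sqrt L/N$\\
Angular power spectrum&$1\times(2\ell+1)$, $\ell\le L$&$L^{5/4}/\sqrt N$&$L/N$\\
Harmonics on $n>2L$ shells&$n\times(2\ell+1)$, $\ell\le L$&$L^{7/4}\sqrt{n/N}$&$L\sqrt n/N$
\end{tabular}
\end{table}

\subsection{Sobolev classes}
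Now let there be infinitely many blocks, with $r_\ell$ of order $\ell^b$ for some $b\ge0$. Power spectra on the circle correspond to $b=0$, and those on the sphere to $b=1/2$.

\begin{corollary}
Let $s>0$ and $\tau=\sigma^2/\sqrt N\le1$. If both templates are restricted to $\sum_\ell\ell^{2s}\|A_\ell\|_F^2\le1$, the minimax rate of testing is $\tau^{8s/(8s+4b+3)}$. Here the constants may also depend on $s$, $b$ and the bounds on $r_\ell/\ell^b$.
\end{corollary}

\begin{proof}
Take $L=\lceil\tau^{-1/(2s+b+3/4)}\rceil$. For the first $L$ blocks, $\rho_*^2$ is of order $\tau L^{b+3/4}$. This is of the order of $L^{-2s}$ and of the stated rate. The other blocks contribute at most $2L^{-2s}$ to $d(A,B)^2$, so Theorem~\ref{thmUpper} gives the upper bound. For the lower bound apply Theorem~\ref{thmLower}(a) to the first $L$ blocks with $\rho=\kappa\rho_*$, and set the other blocks to zero. The squared Sobolev norms are at most $C_\delta L^{2s}\kappa^2\rho_*^2$, which is at most one for a small constant $\kappa$.
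\end{proof}

\section{Conclusion and open questions}

We have determined the minimax rate for testing equality of two noisy templates up to an arbitrary product of orthogonal or unitary groups. One explicit test attains it and adapts to well-conditioned templates. Our results leave the following questions open.
\begin{itemize}
\item Cloning uses the Gaussian law and the value of $\sigma$. Which rates are possible when the noise level is unknown or the noise is correlated?
\item For sample sizes $N_1\le N_2$ our upper bound applies with $N=N_1$. We do not know how much a much larger second sample can help.
\item Under $SO(k)$ with $k\ge3$ the Gram matrix does not separate a template from its mirror image. The rate for this group is not covered here.
\end{itemize}

\appendix

\section{Auxiliary results for the proof of Theorem~\ref{thmFeature}}

The matrix inside $w_\lambda$ in \eqref{eqPhi} is not normal, and its norm is not bounded. We control it by viewing it as a block of the square of a perturbed Hermitian matrix. Let $e(z)=w_1(z^2)=\int_0^1\exp(-u^2z^2)\,\dd u$. For a map $F$ between matrix spaces, $\|DF\|_{F\to F}$ denotes the norm of its derivative with respect to Frobenius norms.

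\begin{lemma}\label{lemPerturb}
Let $H$ be Hermitian, let $E$ be a complex matrix of the same size, and put $x=\|E\|$ and $F(E)=He(H+E)H$. Then
\[
\|e(H+E)\|+\|He(H+E)\|+\|DF(E)\|_{F\to F}\le C\exp(2x^2).
\]
\end{lemma}

\begin{proof}
Put $K=H+E$, $g(z)=ze(z)=\int_0^z\exp(-v^2)\,\dd v$ and $f(z)=z^2e(z)$. Let $\gamma\sim\Nc(0,2)$, and let $U$ be independent and uniform on $[0,1]$. For all complex $z$,
\begin{equation}\label{eqFourier}
e(z)=\Eb\exp(\ii U\gamma z),\qquad g(z)=\Eb\frac{\sin\gamma z}{\gamma},\qquad f(z)=\Eb\Big[\Big(\frac1{\gamma^2}+\frac12\Big)(1-\cos\gamma z)\Big].
\end{equation}
The first two identities follow from $\Eb\exp(\ii\gamma z)=\exp(-z^2)$. In the third, both sides vanish to second order at $0$ and have second derivative $(2-2z^2)\exp(-z^2)$. The expectations converge locally uniformly. So \eqref{eqFourier} holds for matrix arguments and may be differentiated.

For real $\tau$ the Lie--Trotter formula gives $\|\exp(\ii\tau K)\|\le\exp(|\tau|x)$. By Duhamel's formula, the $j$th derivative of $K\mapsto\exp(\ii\tau K)$ in directions $V_1,\dots,V_j$ has norm at most $|\tau|^j\exp(|\tau|x)\prod_l\|V_l\|$. The same holds if the derivative and $V_1$ are both measured in Frobenius norm. By \eqref{eqFourier}, the norms of $e(K)$, $De(K)$, $Dg(K)$ and $D^2f(K)$ are thus at most
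\[
\kappa=\Eb\big[(1+\gamma^2)\exp(|\gamma|x)\big]\le C(1+x^2)\exp(x^2),
\]
in either sense for the derivatives. These bounds hold along the whole segment from $H$ to $K$.

On the real line $|g|\le1$ and $|f'|\le2$. Hence $\|g(H)\|\le1$. In an eigenbasis of $H$, the map $Df(H)$ multiplies entries by divided differences of $f$ \cite[Section~V.3]{Bha97}, so $\|Df(H)\|_{F\to F}\le2$. Integrating along the segment gives
\[
\|g(K)\|\le1+x\kappa,\qquad\|Df(K)\|_{F\to F}\le2+x\kappa .
\]
Finally, $H=K-E$ implies
\[
He(K)=g(K)-Ee(K),\qquad F(E)=f(K)-Eg(K)-g(K)E+Ee(K)E .
\]
By the product rule, each quantity in the lemma is at most a fixed polynomial in $x$ times $\exp(x^2)$.
\end{proof}

Fix $A\in\R^{n\times k}$, and let $P$ be the orthogonal projection onto its range. For complex $n\times k$ matrices $\zeta$ define
\[
M(\zeta)=(A+\zeta)\tp(A+\zeta),\qquad S(\zeta)=\zeta\tp(I-P)\zeta,\qquad\Xi(\zeta)=\|P\zeta\|^2+\|S(\zeta)\| .
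\]

\begin{lemma}\label{lemLinear}
Let $\Psi(\zeta)=Aw_\lambda(M(\zeta))A\tp$. Then
\begin{align*}
\lambda\|w_\lambda(M)\|^2+\|Aw_\lambda(M)\|^2&\le C\exp(4\Xi/\lambda),\\
\|D\Psi(\zeta)\|_{F\to F}^2&\le C(1+\|\zeta\|^2/\lambda)\exp(4\Xi/\lambda).
\end{align*}
\end{lemma}

\begin{proof}
Dividing $A$ and $\zeta$ by $\sqrt\lambda$ reduces the claim to $\lambda=1$. For any $\theta>0$ put
\[
K_1=\begin{pmatrix}A+P\zeta\\ \theta I_k\end{pmatrix},\qquad K_2=\big((A+P\zeta)\tp,\ S/\theta\big),\qquad A_0=\begin{pmatrix}A\\0\end{pmatrix}\in\R^{(n+k)\times k}.
\]
Then $K_2K_1=M$. Define
\[
K=\begin{pmatrix}0&K_1\\K_2&0\end{pmatrix},\qquad H=\begin{pmatrix}0&A_0\\A_0\tp&0\end{pmatrix},\qquad E=K-H .
\]
Since $K^2=\diag(K_1K_2,M)$, we have $e(K)=\diag(w_1(K_1K_2),w_1(M))$. So $w_1(M)$, $Aw_1(M)$ and $\Psi$ are submatrices of $e(K)$, $He(K)$ and $He(K)H$, respectively. This is true for every $\theta$ and $\zeta$.

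At a given point $\zeta$ choose $\theta^2=1+\|S(\zeta)\|$, and keep $\theta$ fixed when differentiating. Then $\|E\|^2\le\|P\zeta\|^2+\theta^2=1+\Xi$. The derivative of $\zeta\mapsto E$ has squared norm at most $2+4\|\zeta\|^2$. The claim follows from Lemma~\ref{lemPerturb} and the chain rule.
\end{proof}

\begin{lemma}\label{lemMoments}
Let $\zeta=\xi+\ii\Gamma$ with independent standard Gaussian matrices $\xi,\Gamma$. Then $\Eb\exp(8\Xi/\lambda)\le24$ for $\lambda$ as in \eqref{eqW}.
\end{lemma}

\begin{proof}
Put $\lambda_0=\sqrt{k(n+k)}\ge k$. We use the standard net bounds from \cite[Sections~4.2 and~4.4]{Ver18}. The unit sphere of $\R^k$ has a $\frac12$-net with at most $5^k$ points, and $\|P\xi\|\le2\max_v\|P\xi v\|$ over this net. Each $\|P\xi v\|^2$ is $\chi^2$ with at most $k$ degrees of freedom. Hence $\Eb\exp(\|P\xi\|^2/16)\le5^k2^{k/2}\le8^k$. By Jensen's inequality, $\Eb\exp(\|P\xi\|^2/(16\lambda_0))\le8$. The same holds for $\Gamma$.

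Let $S'$ be $\re S$ or $\im S$. It is real symmetric. For a unit vector $v$, the variable $v\tp S'v$ has the law of $2\langle z,z'\rangle$, with $z,z'$ independent standard Gaussian vectors of dimension at most $n$. Over a $\frac14$-net with at most $9^k$ points, $\|S'\|\le2\max_v|v\tp S'v|$. With $t=k/(8\lambda_0)\le1/8$ we get
\[
\Eb\exp(t\|S'\|)\le2\cdot9^k(1-16t^2)^{-n/2}\le2\cdot9^k\exp(16nt^2)\le24^k .
\]
So $\Eb\exp(\|S'\|/(8\lambda_0))\le24$. Finally,
\[
\frac{8\Xi}\lambda=\frac{\Xi}{80\lambda_0}\le\frac25\frac{\|P\xi\|^2}{16\lambda_0}+\frac25\frac{\|P\Gamma\|^2}{16\lambda_0}+\frac1{10}\frac{\|\re S\|}{8\lambda_0}+\frac1{10}\frac{\|\im S\|}{8\lambda_0},
\]
and the convexity of the exponential concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmFeature}}\label{appFeature}

Write $Z_j=A+\xi_j$ and $\zeta=\xi_0+\ii\Gamma$, so that $W=\re w_\lambda(M(\zeta))$. We have $\Eb\|\zeta\|^4\le C(n+k)^2$ by \cite[Theorem~4.4.5]{Ver18}. Lemmas~\ref{lemLinear} and~\ref{lemMoments} and the Cauchy--Schwarz inequality therefore give
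\begin{equation}\label{eqThree}
\Eb\|w_\lambda(M)\|^2\le\frac C\lambda,\qquad\Eb\|AW\|^2\le C,\qquad\Eb\|D\Psi(\zeta)\|_{F\to F}^2\le C\sqrt{\frac{n+k}k}.
\end{equation}

\subsection{Proof of (a)}
Multiplying $Z_0,Z_1,Z_2,\Gamma$ on the right by $O$ replaces $W$ by $O\tp WO$ and leaves $\Phi$ unchanged. This proves the invariance.

The law of $\zeta$ is invariant under multiplication by $\exp(\ii\alpha)$, and $z\mapsto w_\lambda(M(z\zeta))$ is entire. Average over $\alpha\in[0,2\pi]$ and use the mean value property. Fubini's theorem applies by \eqref{eqThree}, and we obtain $\Eb w_\lambda(M(\zeta))=w_\lambda(A\tp A)$. By independence, $\Eb\Phi=Aw_\lambda(A\tp A)A\tp=\psi_\lambda(AA\tp)$.

\subsection{Proof of (b)}
We decompose
\[
\Phi=AWA\tp+\xi_1WA\tp+AW\xi_2\tp+\xi_1W\xi_2\tp .
\]
The four terms have different parities in $(\xi_1,\xi_2)$ and are therefore uncorrelated. It suffices to bound their covariances $\Sigma_1,\dots,\Sigma_4$ separately.

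The first term lies in the space $\{PDP:D\in\R^{n\times n}\}$, whose dimension is at most $m^2$. For $\|D\|_F=1$, the Gaussian Poincar\'e inequality in the variables $(\xi_0,\Gamma)$ gives $\var\langle D,AWA\tp\rangle\le\Eb\|D\Psi(\zeta)\|^2_{F\to F}$. Thus
\[
\|\Sigma_1\|_\HS\le m\|\Sigma_1\|\le Cm\sqrt{(n+k)/k}\le Ch .
\]
Next, $\var\langle D,\xi_1WA\tp\rangle=\Eb\|DAW\|_F^2$. So $\Sigma_2$ is right multiplication by $\Eb[AW^2A\tp]$. This matrix has rank at most $m$ and norm at most $C$, whence $\|\Sigma_2\|_\HS\le C\sqrt{nm}$. The same bound holds for $\Sigma_3$ by transposition. Finally, $\Sigma_4$ is $\Eb\|W\|_F^2$ times the identity on $\R^{n\times n}$. Hence $\|\Sigma_4\|_\HS\le Cnk/\lambda\le Ch$.

\subsection{Proof of (c)}
For $t\ge0$, restrict the integral in \eqref{eqW} to $u\le\sqrt{\lambda/(t+\lambda)}$. This gives
\[
w_\lambda(t)\ge(t+\lambda)^{-1/2}\int_0^1\exp(-v^2)\,\dd v\ge\tfrac23(t+\lambda)^{-1/2}.
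\]
From $\psi_\lambda(t)=\sqrt t\,g(\sqrt{t/\lambda})$, with $g$ as in Lemma~\ref{lemPerturb}, we see that $\psi_\lambda'\ge w_\lambda/2$. Let $a,b\ge0$, and put $x=(\sqrt a-\sqrt b)^2$ and $y=(\sqrt a+\sqrt b)^2\ge x$. Then
\begin{equation}\label{eqScalar}
(\psi_\lambda(a)-\psi_\lambda(b))^2\ge\frac49\big(\sqrt{a+\lambda}-\sqrt{b+\lambda}\big)^2\ge\frac49\,\frac{xy}{2y+8\lambda}\ge\frac29\,\frac{x^2}{x+4\lambda}.
\end{equation}
Let $(a_i,u_i)$ and $(b_j,v_j)$ be orthonormal eigensystems of $G=AA\tp$ and $G'=BB\tp$. Put $\pi_{ij}=\langle u_i,v_j\rangle^2$ and $x_{ij}=(\sqrt{a_i}-\sqrt{b_j})^2$. For any function $\chi$,
\[
\|\chi(G)-\chi(G')\|_F^2=\sum_{i,j}\pi_{ij}(\chi(a_i)-\chi(b_j))^2 .
\]
In particular $\bar x:=\sum_{i,j}\pi_{ij}x_{ij}\ge d^2$ by \eqref{eqBures}. Both matrices have rank at most $m$, so the pairs with $x_{ij}>0$ have total $\pi$-mass at most $2m$. By \eqref{eqScalar} and the Cauchy--Schwarz inequality over these pairs,
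\[
\|\psi_\lambda(G)-\psi_\lambda(G')\|_F^2\ge\frac29\,\frac{\bar x^2}{\bar x+8m\lambda}\ge\frac{d^4}{5(d^2+8m\lambda)} .
\]
If all nonzero eigenvalues are at least $\lambda$, then $x>0$ implies $y\ge\lambda$ in \eqref{eqScalar}. The third expression there is then at least $x/25$, which proves the last claim.\qed

\section{Proofs of Section~\ref{secLower}}\label{appLower}

By scaling we may assume $\sigma=1$. We use the inequality $\TV\le\frac12\sqrt{\chi^2}$, and the fact that the sum of the errors of any test between two laws is at least $1-\TV$.

\subsection{A prior for one block}
Given a law $\nu$ on $O(k)$, let $\Pb_A$ be the law of $AO+\xi$ with $O\sim\nu$.

\begin{lemma}\label{lemPrior}
Let $\eta\in(0,1)$ and $x\in(0,1/3]$. There are laws $\pi$ and $\Qb$ on $\R^{n\times k}$ and $\nu$ on $O(k)$ such that
\begin{enumerate}
\item[(i)] $1+\chi^2\big(\int\Pb_A^{\otimes2N}\pi(\dd A),\,\Qb^{\otimes2N}\big)\le\exp(28x^4)$;
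\item[(ii)] independent $A,B\sim\pi$ satisfy $d(A,B)^2\ge\eta^3xr/(24\sqrt N)$ with probability at least $1-\eta$;
\item[(iii)] $\|A\|_F^2\le xr/\sqrt N$ for $\pi$-almost all $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $n<4/\eta$.} Put $K=2kN$ and $b^2=x/\sqrt K$. Let all entries in the first row of $A$ equal $a$, where $a$ is uniform on $[0,b]$, and let the other rows vanish. Let $\nu$ be uniform on the diagonal sign matrices. For two independent draws, $d(A,B)^2=k(a-a')^2$, and this is at least $kb^2\eta^2/4$ with probability at least $1-\eta$. Since $\sqrt k\le r\le4\sqrt k/\eta$, we obtain (ii) and (iii).

Given $a$, the first rows of the $2N$ observations consist of $K$ independent variables with density $f_a(y)=\phi(y)\exp(-a^2/2)\cosh(ay)$. Here $\phi$ is the standard normal density. Let $\bar f=\Eb f_a$. Under $\Qb$ let the entries be independent, with density $\bar f$ in the first row and $\phi$ elsewhere. The left-hand side of (i) equals $\Eb(1+\kappa)^K$, where
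\[
\kappa=\int(f_a-\bar f)(f_{a'}-\bar f)/\bar f,\qquad\Eb\kappa=0 .
\]
We have $\bar f\ge\exp(-1/2)\phi$ and $\int(f_a-\phi)^2/\phi=\cosh(a^2)-1\le0.55\,b^4$. By convexity the last bound also holds for $\bar f$. Thus $|\kappa|\le4b^4$. Hoeffding's lemma gives $\Eb(1+\kappa)^K\le\Eb\exp(K\kappa)\le\exp(8x^4)$.

\emph{Case 2: $n\ge4/\eta$.} Put
\[
p=k\wedge\lfloor\eta n/4\rfloor,\qquad j=\lfloor k/p\rfloor,\qquad K=2jN,\qquad v=x/\sqrt{nK}.
\]
Then $\eta m/8\le p\le m$ and $k/2\le jp\le k$. Let $A_0$ be an $n\times p$ matrix whose columns are independent and uniform on the sphere of radius $\sqrt{nv}$. Let $A=(A_0,\dots,A_0,0)$ consist of $j$ copies of $A_0$, padded with zero columns. Let $\nu$ be the law of a block diagonal matrix with $j$ independent Haar blocks from $O(p)$, followed by an identity block.

We have $\|A\|_F^2=jnpv=xp\sqrt{nj/(2N)}$. This lies between $\sqrt{\eta/32}\,xr/\sqrt N$ and $xr/\sqrt N$, which gives (iii). For an independent copy $B_0$,
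\[
\Eb\|A_0\tp B_0\|_*^2\le p\,\Eb\|A_0\tp B_0\|_F^2=p^3nv^2 .
\]
By Markov's inequality, $\|A_0\tp B_0\|_*\le npv/2$ with probability at least $1-4p/n\ge1-\eta$. On this event \eqref{eqBures} yields $d(A,B)^2=j\,d(A_0,B_0)^2\ge jnpv$. This proves (ii).

It remains to prove (i). Apart from columns of pure noise, the $2N$ observations consist of $K$ matrices $A_0O+\xi$ of size $n\times p$, with independent Haar matrices $O$. Under $\Qb$ let the entries be independent and centred Gaussian, with variance $1+v$ in the first $jp$ columns and $1$ in the others.

\emph{Step 1: the second moment.} Put $\beta=(1+v)/(1+2v)$. Let $\phi_M$ be the density of $M+\xi$, and let $\bar\phi$ be the density of $\sqrt{1+v}\,\xi$, both on $\R^{n\times p}$. If $\|M\|_F^2=\|M'\|_F^2=npv$, a Gaussian integral gives
\begin{align*}
\int\frac{\phi_M\phi_{M'}}{\bar\phi}&=\Big(1+\frac{v^2}{1+2v}\Big)^{np/2}\exp\Big(\beta\langle M,M'\rangle-\frac{npv^2}{1+2v}\Big)\\
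&\le\exp\Big(\beta\langle M,M'\rangle-\frac{npv^2}{2(1+2v)}\Big).
\end{align*}
With independent Haar matrices $O_1,\dots,O_K$ from $O(p)$ we therefore have
\[
1+\chi^2\le\exp\Big(-\frac{Knpv^2}{2(1+2v)}\Big)\,\Eb\exp\Big(\beta\Big\langle A_0,B_0\sum_iO_i\Big\rangle\Big).
\]
A uniform unit vector $u$ in $\R^n$ satisfies $\Eb\exp\langle u,z\rangle\le\exp(\|z\|^2/(2n))$. Hence $\Eb\exp\langle A_0,M\rangle\le\exp(v\|M\|_F^2/2)$ for fixed $M$. Also
\[
\Big\|B_0\sum_iO_i\Big\|_F^2=Knpv+Z,\qquad Z=\sum_{i\ne i'}\langle B_0O_i,B_0O_{i'}\rangle .
\]
The deterministic terms almost cancel, because $\beta^2-(1+2v)^{-1}=v^2/(1+2v)^2\le v^2$. As $Knpv^4\le x^4$, we obtain
\begin{equation}\label{eqChi}
1+\chi^2\le\exp(x^4/2)\,\Eb\exp(\beta^2vZ/2).
\end{equation}

\emph{Step 2: decoupling and Gaussian comparison.} Fix $B_0$. As in \cite[Section~6.1]{Ver18}, $Z$ is the average of $4\langle B_0\sum_{i\in I}O_i,B_0\sum_{i\notin I}O_i\rangle$ over all subsets $I$ of $\{1,\dots,K\}$.

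Realize $O_i$ as the orthogonal polar factor of a $p\times p$ standard Gaussian matrix $\Gamma_i$. By invariance, $\Eb[\Gamma_i\mid O_i]=c_pO_i$ with $c_p=\Eb\|\Gamma_i\|_*/p$. H\"older's inequality shows that every random matrix $M$ with finite fourth moments satisfies
\begin{equation}\label{eqHolder}
(\Eb\|M\|_F^2)^3\le(\Eb\|M\|_*)^2\,\Eb\tr[(M\tp M)^2].
\end{equation}
Since $\Eb\tr[(\Gamma_i\tp\Gamma_i)^2]=p^2(2p+1)\le3p^3$, this gives $c_p^2\ge p/3$.

Apply Jensen's inequality, first to the average over $I$ and then conditionally on the $O_i$. Note that $2\beta^2v\sqrt{|I|(K-|I|)}/c_p^2\le t:=3vK/p$. If $b_1,\dots,b_p$ are the eigenvalues of $B_0\tp B_0$, we get
\[
\Eb[\exp(\beta^2vZ/2)\mid B_0]\le\Eb[\exp(t\langle B_0\Gamma_1,B_0\Gamma_2\rangle)\mid B_0]=\prod_{l=1}^p(1-t^2b_l^2)^{-p/2}.
\]
Here $tb_l\le tnpv=3x^2\le1/3$. So the product is at most $\exp(pt^2\|B_0\tp B_0\|_F^2)$.

\emph{Step 3: averaging over $B_0$.} Let $u_1,\dots,u_p$ be the normalized columns of $B_0$, and put $\epsilon=9x^4\le1$. Then
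\[
pt^2\|B_0\tp B_0\|_F^2=\epsilon+\frac\epsilon p\sum_l\sum_{l'\ne l}\langle u_l,u_{l'}\rangle^2 .
\]
Apply Jensen's inequality to the average over $l$, and then condition on $u_l$. The expectation of the exponential of the double sum, including its factor $\epsilon/p$, is at most
\[
\big(\Eb\exp(\epsilon\langle u_1,u_2\rangle^2)\big)^{p-1}\le(1+2\epsilon/n)^p\le\exp(2\epsilon).
\]
Together with \eqref{eqChi} this gives $1+\chi^2\le\exp(x^4/2+27x^4)$, and (i) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmLower}}
(a) Let $\eta=\delta/4$ and $x\le1/3$. Apply Lemma~\ref{lemPrior} independently in each block, with $x_\ell=x(r_\ell/R)^{1/3}$. Then
\[
\sum_\ell x_\ell^4=x^4,\qquad\sum_\ell x_\ell r_\ell=xR .
\]
Draw the rotations independently from the laws $\nu$ of the lemma. Let $\Pb_0$ be the law of the data when $A=B$ is drawn from the product prior. Let $\Pb_1$ be their law when $A$ and $B$ are drawn from it independently.

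The quantity $1+\chi^2$ is multiplicative over blocks. So $\Pb_0$ is within total variation $\epsilon=\frac12(\exp(28x^4)-1)^{1/2}$ of a law under which the $2N$ observations are independent. The law $\Pb_1$ is the product of the $X$- and $Y$-marginals of $\Pb_0$, so it is within $2\epsilon$ of the same law. Hence $\TV(\Pb_0,\Pb_1)\le3\epsilon$.

Give block $\ell$ the weight $x_\ell r_\ell$. The blocks in which the event in (ii) fails have expected total weight at most $\eta xR$. By Markov's inequality, independent templates satisfy
\[
d(A,B)^2\ge\rho^2:=\frac{\eta^3xR}{48\sqrt N}
\]
with probability at least $1-2\eta$. Therefore $\Rc(\rho)\ge1-3\epsilon-2\eta$. This is at least $1-\delta$ for all $x$ below a threshold that depends only on $\delta$. By (iii), the prior is supported on $\sum_\ell\|A_\ell\|_F^2\le48\eta^{-3}\rho^2$.

(b) Let $I_{n,k}$ be the $n\times k$ matrix with ones on the diagonal and zeros elsewhere. The space
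\[
\Hc=\{E\in\R^{n\times k}:I_{n,k}\tp E\text{ is symmetric}\}
\]
has dimension $D=nm-m(m-1)/2\ge nm/2$. Take $A=(t+\rho)I_{n,k}$ and let all rotations be the identity. Under the null hypothesis let $B=A$. Under the alternative let $B=A+E$, where $E\in\Hc$ has independent uniform coordinates $\pm\rho/\sqrt D$ in an orthonormal basis of $\Hc$. Then $s_m(B)\ge t$, and $A\tp B$ is symmetric positive semidefinite. So $d(A,B)=\|E\|_F=\rho$ by \eqref{eqBures}. The two laws of the data satisfy
\[
1+\chi^2=\cosh(N\rho^2/D)^D\le\exp\big(N^2\rho^4/(nm)\big),
\]
which proves the claim.\qed

\subsection{Proof of Proposition~\ref{propPlugin}}
We may assume $k\ge20$. Put $\Lambda=k^{3/2}\sqrt n\ge k^2$, and let $\Hc$ and $D$ be as above.

Consider first the null hypothesis $A=B=uI_{n,k}$ with identity rotations, fixed noise and $u\to\infty$. Let $O_u$ attain $d(X_1,Y_1)$. Since $d(X_1,Y_1)\le\|\xi_1-\xi_1'\|_F$, the matrices $u(I-O_u)$ stay bounded. Their limit points $\Omega$ are skew-symmetric by the orthogonality of $O_u$, and $I_{n,k}\Omega$ is orthogonal to $\Hc$. Hence $\liminf_ud(X_1,Y_1)^2$ is at least the squared norm of the projection of $\xi_1-\xi_1'$ on $\Hc$. That squared norm has law $2\chi_D^2$, with mean at least $2nk-\Lambda$ and variance at most $8nk$.

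Next take $B=0$ and $\|A\|_F^2=\rho^2=\Lambda/20$. By \eqref{eqBures}, convexity and the symmetry of $\xi_1$,
\[
\Eb\,d(X_1,Y_1)^2\le\rho^2+2nk-2\Eb\|M\|_*,\qquad M=\xi_1\tp\xi_1' .
\]
We have $\Eb\|M\|_F^2=nk^2$ and
\[
\Eb\tr[(M\tp M)^2]=nk^2(2nk+k^2+n+2k+3)\le3.3\,n^2k^3 .
\]
So \eqref{eqHolder} gives $\Eb\|M\|_*\ge0.55\Lambda$, and $\Eb\,d(X_1,Y_1)^2\le2nk-1.05\Lambda$. The distance is a $\sqrt2$-Lipschitz function of the noise. The Poincar\'e inequality thus bounds the variance of its square by $8\Eb\,d(X_1,Y_1)^2\le16nk$.

We conclude by Chebyshev's inequality, noting that $nk/\Lambda^2=k^{-2}$. If $t^2\le2nk-1.025\Lambda$, the maximal type I error is at least $1-C/k^2$ by Fatou's lemma. Otherwise the type II error is at least $1-C/k^2$.\qed

\end{document}
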